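\documentclass[oribibl,envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb,listings}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\CS}{\mathcal{P}}

\begin{document}

\title{Interval Analysis by Threshold Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Leroux and Sutre proved that the least solution of a system of interval
constraints with addition, full multiplication and intersection with constants
is computable in cubic time. We give a short, self-contained proof of this
theorem. Our solver is the ordinary Kleene iteration with one extra rule, which
moves a single interval bound to its next threshold. It works directly on
intervals, and it needs no analysis of signs, no search for cycles and no
descending iteration.
\end{abstract}

\section{Introduction}

Interval analysis~\cite{CC77} describes the values of the variables of a program
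by a system of constraints over intervals. The best invariant that the analysis
can offer is the least solution of this system. Kleene iteration approaches this
solution from below, but it may take very many steps, or never stop. Widening
forces it to stop, possibly above the least solution.

\smallskip

For a large class of constraints this loss of precision can be avoided. The main
result of Leroux and Sutre~\cite[Theorem~4.1]{LS07} is that a system with
variables $\X$ and constraints $C$, built from constants, negation, addition,
multiplication and intersection with a constant, can be solved exactly with
$O((|\X|+|C|)^3)$ integer operations.

\paragraph{Our contribution. }
We give a simpler proof of this theorem, for the same constraints and in the
same cost model. Each interval bound receives a list of \emph{thresholds}, read
off the constraints. Suppose that during some Kleene steps no moving bound meets
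a threshold, and that every bound moved by the first step moves again. We show
that the moving bound closest to its next threshold can then be put on that
threshold without overshooting the least solution. By the pigeonhole principle,
any $2|\X|+1$ steps that neither stabilize nor meet a threshold end with such a
sequence. There are linearly many thresholds, and the cubic bound follows.

\smallskip

The only property of the arithmetic operations that we use is that they are
affine in each argument separately. One lemma therefore covers all of them, and
multiplication needs no special treatment.

\paragraph{Related work. }
Su and Wagner~\cite{SW04} gave a cubic-time solver for interval constraints
without full multiplication. The proof in~\cite{LS07} splits each product
according to the signs of its factors, and translates the result into integer
constraints guarded by tests. Three nested algorithms then activate the tests,
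find cycles in a graph of last updates, and solve each cycle by an ascending and
a descending iteration. The simplest earlier proof known to us is due to
Gawlitza, Leroux, Reineke, Seidl, Sutre and Wilhelm~\cite{GLR09}.\footnote{Our
summary of~\cite{GLR09} is from memory. No result of that paper is used here.}
It generalizes the Bellman-Ford algorithm to integer equations, extends it to
minima with constants by a controlled widening at increasing loops, and then
reduces interval equations to integer equations. We keep two ideas from these
works: an increase that lasts for linearly many steps must feed itself, and each
acceleration can be charged to a saturated constraint. We dispense with the
intermediate integer systems and with the processing of loops.

Jumping to thresholds is a standard way of widening~\cite{BCC03}, where it may
lose precision. Raising a set of values by its least slack is familiar from
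algorithms for energy games~\cite{DKZ19,Koz21}. What we add is a criterion under
which a threshold jump is exact, and its direct proof on intervals. Strategy
iteration~\cite{GS07,MS26} handles larger classes of constraints, but these
works give no cubic bound.

\paragraph{Outline. }
Section~2 defines interval constraints. Section~3 shows when a threshold jump is
exact. Section~4 gives the solver and proves the theorem, and Section~5
concludes.

\section{Interval Constraints}

\subsection{Intervals and bounds}

An \emph{interval} is a set $\{z\in\Z \mid a\le z\le b\}$ with
$a,b\in\Z\cup\{-\infty,+\infty\}$. Intervals form a complete lattice under
inclusion, written $\sqsubseteq$. The meet $\sqcap$ is intersection, and the
join $\sqcup$ is the least interval containing the union. We represent an
interval $I$ by
$$I^+=\sup I \qquad\text{and}\qquad I^-=\sup\,\{-z\mid z\in I\}.$$
Both are $-\infty$ if $I$ is empty, and neither is $-\infty$ otherwise. For each
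sign $\varepsilon$ we have
$(I\sqcup J)^\varepsilon=\max(I^\varepsilon,J^\varepsilon)$.

For a function $p:\Z^k\to\Z$, let $\bar p(I_1,\ldots,I_k)$ be the least interval
that contains the image under $p$ of the \emph{box} $I_1\times\cdots\times I_k$.
This defines $-I_1$, $I_1+I_2$ and $I_1\cdot I_2$. These operations, like
$\sqcap$ and $\sqcup$, take $O(1)$ integer operations. In particular, the ends
of a product of non-empty intervals are the least and the greatest of the four
products of their ends, with $0\cdot(\pm\infty)=0$.

\subsection{Constraint systems and least solutions}

An \emph{interval constraint system} $\CS=(\X,C)$ consists of a finite set $\X$
of variables and a finite set $C$ of constraints of the forms
$$X\sqsupseteq I,\quad X\sqsupseteq -X_1,\quad X\sqsupseteq X_1+X_2,\quad
  X\sqsupseteq X_1\cdot X_2,\quad X\sqsupseteq X_1\sqcap I,$$
where $I$ is a constant interval. The variables of a constraint need not be
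distinct, and $X$ is its \emph{output}. Constraints of the first form are
\emph{constant}. Every other constraint can be written
\begin{equation}\label{eq:form}
  X\ \sqsupseteq\ K\sqcap\bar p(X_1,\ldots,X_k),
\end{equation}
where $K$ is a constant interval and $p:\Z^k\to\Z$ is \emph{affine in each
argument} when the other arguments are fixed. Indeed, take $K=\Z$ and $p=-u_1$,
$u_1+u_2$ or $u_1u_2$ for the arithmetic constraints, and take $K=I$ and $p=u_1$
for intersection.

\medskip

A \emph{valuation} $\rho$ maps variables to intervals. Valuations are ordered
pointwise, and $\bot$ is the least one. We write $c(\rho)$ for the value under
$\rho$ of the right-hand side of a constraint $c$. The \emph{Kleene step} is the
monotonic function $F$ given by
$$F(\rho)(X)\ =\ \rho(X)\ \sqcup\
  \bigsqcup\,\{c(\rho)\mid c\in C\text{ has output }X\}.$$
A \emph{solution} is a valuation that satisfies all constraints, that is, a
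fix-point of $F$. The intersection of all solutions is the \emph{least solution}
$\Lambda$. By monotonicity, $\rho\sqsubseteq\Lambda$ implies
$\rho\sqsubseteq F(\rho)\sqsubseteq\Lambda$.

Each variable $X$ has two \emph{bounds} $X^+$ and $X^-$, with values
$\rho(X^\varepsilon)=\rho(X)^\varepsilon$. The letters $x$ and $y$ range over
bounds.

\section{Acceleration by Threshold Jumps}

\subsection{Thresholds and quiet runs}

The \emph{thresholds} of a bound $X^\varepsilon$ are $-\infty$, $+\infty$, and
the values $K^\varepsilon$ of the constraints~(\ref{eq:form}) with output $X$.

A \emph{run} is a sequence $\rho_0,\ldots,\rho_m$ with
$\rho_0\sqsubseteq\Lambda$ and $\rho_s=F(\rho_{s-1})$ for $1\le s\le m$. Thus
$\rho_0\sqsubseteq\cdots\sqsubseteq\rho_m\sqsubseteq\Lambda$. A bound $x$
\emph{moves at step $s$} if $\rho_{s-1}(x)<\rho_s(x)$, and it is \emph{moving}
if it moves at some step.

\begin{definition}
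A run $\rho_0,\ldots,\rho_m$ is \emph{quiet} if no moving bound $x$ has a
threshold in the closed range $[\rho_0(x),\rho_m(x)]$.
\end{definition}

Since $-\infty$ and $+\infty$ are thresholds, a moving bound $x$ of a quiet run
is finite throughout the run. We write $\theta(x)$ for its least threshold above
$\rho_m(x)$. Its \emph{slack} $\theta(x)-\rho_m(x)$ is a positive integer or
$+\infty$.

\medskip

We say that step $s$ \emph{has margin $d$} if $\Lambda(x)\ge\rho_s(x)+d$ for
every bound $x$ that moves at step $s$. The next lemma is the only place where
we look inside the constraints.

\begin{lemma}\label{lem:margin}
Consider a quiet run $\rho_0,\ldots,\rho_m$ and an integer $d\ge1$ that does not
exceed the slack of any moving bound. If a step $s$ with $1\le s<m$ has margin
$d$, then so does step $s+1$.
\end{lemma}
\begin{proof}
Let $x$ move at step $s+1$, and let $v$ be the integer $\rho_{s+1}(x)$. We treat
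the case $x=X^+$ and show that $v+d\in\Lambda(X)$. For $x=X^-$, the same
argument with $-K$ and $-p$ in place of $K$ and $p$ shows that
$v+d\in-\Lambda(X)$.

Since $x$ moves, $v=\max c(\rho_s)$ for some constraint $c$ with output $X$.
Moreover $v\notin c(\rho_{s-1})$, because $c(\rho_{s-1})\sqsubseteq\rho_s(X)$.
So $c$ is not constant, and it has the form~(\ref{eq:form}). The threshold $K^+$
is at least $v$, and the run is quiet, so $K^+\ge\theta(x)\ge v+d$. Hence $K$
contains $v,v+1,\ldots,v+d$.

Let $B\subseteq B'$ be the boxes of arguments of $p$ under $\rho_{s-1}$ and
$\rho_s$. As $K$ contains $v$ and $v+1$, the maximum of $p$ on $B'$ is $v$, and
$p$ does not take the value $v$ on $B$. Since $B'$ is non-empty and no bound
leaves $-\infty$ in a quiet run, $B$ is non-empty.

Among the points $u\in B'$ with $p(u)=v$, choose one nearest to $B$ in the
$\ell_1$-distance. As $u\notin B$, there are an index $i$ and a sign
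$\varepsilon$ such that
$$\rho_{s-1}(X_i^\varepsilon)\ <\ \varepsilon u_i\ \le\ \rho_s(X_i^\varepsilon).$$
Let $e$ be $\varepsilon$ times the $i$-th unit vector. The point $u-e$ lies in
$B'$ and is nearer to $B$, so $p(u-e)\le v-1$. Since $p$ is affine in its $i$-th
argument,
$$p(u+de)\ =\ v+d\,\bigl(v-p(u-e)\bigr)\ \ge\ v+d.$$

The bound $X_i^\varepsilon$ moves at step $s$, which has margin $d$, so
$\Lambda(X_i^\varepsilon)\ge\varepsilon u_i+d$. As $\rho_s\sqsubseteq\Lambda$,
both $u$ and $u+de$ lie in the box $\Lambda(X_1)\times\cdots\times\Lambda(X_k)$.
The integer $v+d$ lies between $p(u)$ and $p(u+de)$, and it belongs to $K$.
Therefore $v+d\in c(\Lambda)\sqsubseteq\Lambda(X)$.
\qed
\end{proof}

\subsection{Exact jumps}

A bound that moves again later gains one unit of margin. If this happens to all
the bounds moved by the first step, Lemma~\ref{lem:margin} passes the gain on to
every moving bound.

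\begin{proposition}\label{prop:jump}
Consider a quiet run $\rho_0,\ldots,\rho_m$ in which every bound that moves at
step $1$ moves again at a later step. If $x$ is a moving bound of least slack,
then $\Lambda(x)\ge\theta(x)$.
\end{proposition}
\begin{proof}
Let $g\ge0$ be the minimum of $\Lambda(y)-\rho_m(y)$ over the moving bounds $y$.
It suffices to show that $g$ is at least the slack of $x$. Suppose it is not.
Then $g$ is finite, and $g+1$ does not exceed any slack.

Every bound $y$ that moves at step $1$ moves again, so
$$\Lambda(y)\ \ge\ \rho_m(y)+g\ \ge\ \rho_1(y)+g+1.$$
Thus step $1$ has margin $g+1$, and by Lemma~\ref{lem:margin} so does every
step. Applied to the last move of each moving bound $y$, this gives
$\Lambda(y)\ge\rho_m(y)+g+1$, which contradicts the definition of $g$.
\qed
\end{proof}

\section{A Cubic-time Solver}

The solver works in \emph{rounds}, which are the iterations of its main loop. A
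round computes a run of $m=2|\X|+1$ steps. If this run is quiet and has not
stabilized, the round ends with one jump.

\medskip
\begin{lstlisting}
JumpSolve($\CS=(\X,C)$ : an interval constraint system)
$\rho_0\leftarrow\bot$;  $m\leftarrow 2|\X|+1$
loop
    for $s=1$ to $m$ do $\rho_s\leftarrow F(\rho_{s-1})$
    if $\rho_m=\rho_{m-1}$ return $\rho_m$
    $\rho\leftarrow\rho_m$
    if the run $\rho_0,\ldots,\rho_m$ is quiet
        pick a step $t\in\{1,\ldots,m\}$ at which no bound makes its last move
        pick $x$ of least slack among the bounds that move at step $t$ or later
        $\rho(x)\leftarrow\theta(x)$
    $\rho_0\leftarrow\rho$
\end{lstlisting}
\medskip

\begin{example}
Let $b>2^{16}$ be an integer, and consider the constraints
$$X\sqsupseteq\{2\},\qquad Y\sqsupseteq X\sqcap[0,b],\qquad
  X\sqsupseteq Y\cdot Y.$$
Here $m=5$. The first run is not quiet, since bounds leave $-\infty$. It ends
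with $X=[2,16]$ and $Y=[2,4]$. The second run is quiet. It moves $Y^+$ at steps
$1,3,5$ and $X^+$ at steps $2,4$, and it brings both to $2^{16}$. We may pick
$t=1$. The slack of $Y^+$ is $b-2^{16}$ and that of $X^+$ is infinite, so $Y^+$
jumps to $b$. The third round returns $X=[2,b^2]$ and $Y=[2,b]$.
\end{example}

\begin{theorem}
For every interval constraint system $\CS=(\X,C)$, with full multiplication,
\textsf{JumpSolve} returns the least solution in time $O((|\X|+|C|)^3)$, where
integer operations and comparisons have unit cost.
\end{theorem}
\begin{proof}
\emph{Correctness.} We show that $\rho_0\sqsubseteq\Lambda$ at the start of
every round. This holds initially and is preserved by Kleene steps, so only the
jump has to be checked. There are $2|\X|<m$ bounds, so line~8 finds a step $t$.
Some bound moves at step $m$, so line~9 finds a bound $x$. The run
$\rho_{t-1},\ldots,\rho_m$ is quiet, and by the choice of $t$ every bound that
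moves at its first step moves again. Proposition~\ref{prop:jump} gives
$\theta(x)\le\Lambda(x)$. Thus line~10 enlarges a non-empty interval and keeps
$\rho\sqsubseteq\Lambda$. The valuation returned at line~5 is a solution below
$\Lambda$, so it equals $\Lambda$.

\smallskip
\emph{Complexity.} In every round that does not return, some bound $x$ grows
from a value $a$ to a value $b>a$, and has a threshold $\tau$ with
$a\le\tau\le b$. This holds by definition if the run is not quiet, and by
line~10 if it is. Charge the round to the pair $(x,\tau)$. Since $x$ never
decreases, a pair is charged at most twice: $x$ is at least $\tau$ after the
first charged round, and above $\tau$ after the second. There are at most
$4|\X|+2|C|$ pairs, and hence $O(|\X|+|C|)$ rounds.

A round evaluates $F$ exactly $2|\X|+1$ times and records the last move of each
bound, at a cost of $O(|\X|+|C|)$ per step. Lines 7--10 need one scan of the
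thresholds and of the last moves. So a round costs $O((|\X|+|C|)^2)$, and the
bound follows.
\qed
\end{proof}

\section{Conclusion and Future Work}

Kleene iteration, completed by one exact jump rule, solves interval constraints
with full multiplication in cubic time. The proof applies unchanged to any
further integer operation $p$ of fixed arity that is affine in each argument,
provided that $\bar p$ can be evaluated in constant time. We have not revisited
the other results of~\cite{LS07}, on flattenings and on bounded-increasing
integer constraints, which the theorem no longer needs.

\medskip

The intersection of two variables does not have the form~(\ref{eq:form}), since
the limit that it imposes on a bound may itself move. We leave open whether the
jump rule can be adapted to such moving thresholds.

\end{document}
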